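\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Tree-like Maps and the Zeros of Genus Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the support graphs on which Stahl's real-rootedness conjecture holds. The genus polynomial of a tree-like graph, with any number of vertices, loops and parallel edges, has only real zeros. A connected simple graph that is not a tree acquires non-real zeros once enough loops are added. In particular, all the genus distributions given by the formulas of Harer--Zagier, Goulden--Slofstra and Chan are log-concave. We also disprove Mohar's conjecture that a graph which triangulates a surface has a log-concave genus distribution, and show that log-concavity fails for 3-connected planar cubic graphs.
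\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. We denote the symmetric group on a set $X$ by $\Sym_X$, compose permutations from right to left, and write $c(\pi)$ for the number of cycles of $\pi$. Given non-negative integers $\mathbf q=(q_1,\dots,q_n)$ and $\mathbf s=(s_{i,k})_{i<k}$, let $H=H(\mathbf q;\mathbf s)$ be the graph on $[n]$ with $q_i$ loops at $i$ and $s_{i,k}$ edges between $i$ and $k$. We assume that $H$ is connected and has $m\ge1$ edges. Its \emph{support graph} is the simple graph whose edges are the pairs $\{i,k\}$ with $s_{i,k}>0$. Following Chan \cite{Chan}, we call $H$ \emph{tree-like} when its support graph is a tree.

Each edge consists of two \emph{darts}, and $\mu$ denotes the pairing that exchanges them. A \emph{rotation system} is a product $\sigma=\sigma_1\cdots\sigma_n$, where $\sigma_i$ is a cyclic permutation of the darts at $i$. It describes a cellular embedding of $H$ in an oriented surface. The \emph{faces} are the cycles of $\sigma\mu$, and the genus $g$ satisfies $n-m+c(\sigma\mu)=2-2g$. Let $a_g$ be the number of rotation systems of genus $g$. The sequence $(a_g)$ is the \emph{genus distribution} of $H$, and $P_H(z)=\sum_g a_gz^g$ is its \emph{genus polynomial}. Our main theorem is the following characterization.

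\begin{thm}\label{thm:main}
Let $G$ be a connected simple graph.
\begin{enumerate}
\item If $G$ is a tree, then $P_H$ has only real zeros for every graph $H$ with support graph $G$.
\item If $G$ is not a tree, and $H$ is obtained by adding $q$ loops at each vertex of $G$, then $P_H$ has a non-real zero for all sufficiently large $q$.
\end{enumerate}
\end{thm}

We derive part (1) from a statement with one variable for each vertex. Root the support tree at vertex $1$. The vertices visited by a face form a subtree, and we call the one nearest to the root the \emph{top} of the face. Let $L_i$ be the number of faces with top $i$.

\begin{thm}\label{thm:stable}
For a uniformly random rotation system of a tree-like graph, the polynomial
\[
\Phi(x_1,\dots,x_n)=\E\left[x_1^{L_1}\cdots x_n^{L_n}\right]
\]
does not vanish when $\Re x_i>0$ for all $i$.
\end{thm}

A probability generating polynomial with only real zeros factors into linear ones. Newton's inequalities and the Berry--Esseen theorem therefore give the following.

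\begin{cor}
The genus of a uniformly random rotation system of a tree-like graph is distributed as a sum of independent Bernoulli variables. The genus distribution is log-concave and unimodal. If its variance $V$ is positive, then the standardized genus is within $V^{-1/2}$ of the normal law in Kolmogorov distance.
\end{cor}

In map enumeration one usually fixes $\sigma$ and sums $x^{c(\sigma\mu)}$ over all pairings with parameters $\mathbf q$ and $\mathbf s$. This gives the series $A_n^{(\mathbf q;\mathbf s)}(x)$ of \cite{Chan}. Relabelling the darts at each vertex acts transitively on these pairings and on the rotation systems. Hence that series is a constant multiple of
\begin{equation}\label{eq:euler}
\E\left[x^{c(\sigma\mu)}\right]=x^{2-n+m}\,P_H(x^{-2})/P_H(1).
\end{equation}
It was computed by Harer and Zagier \cite{HZ} for $n=1$, by Goulden and Slofstra \cite{GS} for $n=2$, and by Chan for all tree-like graphs. Theorem \ref{thm:main} says that these series have only purely imaginary zeros, and that this property singles out trees among all support graphs.

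Gross, Robbins and Tucker \cite{GRT} conjectured that every genus distribution is log-concave. Stahl \cite{Stahl} made the stronger conjecture that every genus polynomial has only real zeros, and verified it for several families. See \cite{GMTW,Ma} for later work on linear families. Chen and Liu \cite{CL} disproved Stahl's conjecture, and the zeros are now known to be dense in the complex plane \cite{Dense}. The positive result closest to ours is the following.

\begin{thm}[Stanley \cite{Stanley}]\label{thm:stanley}
Fix a permutation $\omega$ of $[p]$, and let $\sigma$ be a uniformly random $p$-cycle. Then all zeros of $\E[x^{c(\sigma\omega)}]$ are purely imaginary.
\end{thm}

This covers the case where the support graph is a star with loops only at its centre, including bouquets and dipoles; see \cite{CHMMS}. Bai and Chen \cite{BC} have a related result for bicoloured maps with two faces. Our proof extends Theorem \ref{thm:stanley} to a vertex at which some darts are left open, in a form that can be iterated along a tree.

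The log-concavity conjecture was disproved by Mohar \cite{Mohar}, and a further family of counterexamples appears in \cite{Dense}. Mohar proposed two replacements: that every genus distribution is unimodal, and that log-concavity holds for every graph that triangulates a surface. The cubic case has been studied separately \cite{CDM,CM}. We refute the second of Mohar's conjectures and settle the cubic case.

\begin{thm}\label{thm:notlc}
Each of the following classes contains a graph whose genus distribution is not log-concave.
\begin{enumerate}
\item The graphs whose support graph is a subdivision of $G$, where $G$ is any fixed connected simple graph in which two distinct cycles share an edge.
\item The simple 3-connected planar cubic graphs.
\item The simple graphs that triangulate an orientable surface.
\end{enumerate}
In (2) and (3), the ratio $a_{g-1}a_{g+1}/a_g^2$ can be exponentially large in the number of vertices.
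\end{thm}

The unimodality conjecture for general graphs is not decided here.

\section{Induced Permutations and the Transfer Operator}

We begin by describing what the rest of a map sees of a single vertex.

\begin{defn}
Let $\pi$ be a permutation of a disjoint union $X\sqcup Y$. The \emph{induced permutation} $\pi_X\in\Sym_X$ is obtained by erasing the elements of $Y$ from the cycles of $\pi$. We write $c_Y(\pi)$ for the number of cycles of $\pi$ contained in $Y$. The \emph{cycle polynomial} of a permutation $\omega$ with cycle lengths $\lambda_1,\lambda_2,\dots$ is
\[
D_\omega(\zeta)=\prod_j\left(1-\zeta^{\lambda_j}\right).
\]
\end{defn}

Permutations of a subset are extended by the identity. If $\rho\in\Sym_X$, then $\pi\rho$ agrees with $\pi$ on $Y$ and induces $\pi_X\rho$ on $X$. Therefore
\begin{equation}\label{eq:split}
c(\pi\rho)=c_Y(\pi)+c(\pi_X\rho).
\end{equation}

We use the following standard properties of the irreducible characters $\chi^\lambda$ of $\Sym_p$; see \cite[Chapter 7]{EC2} and \cite{Stanley}. We abbreviate the character of the hook $(p-a,1^a)$ to $\chi_a$.

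\begin{fact}\label{fact:char}
Let $\omega\in\Sym_p$.
\begin{enumerate}
\item $D_\omega(\zeta)=(1-\zeta)\sum_{a=0}^{p-1}(-1)^a\chi_a(\omega)\zeta^a$.
\item $x^{c(\omega)}=\sum_\lambda C_\lambda(x)\chi^\lambda(1)\chi^\lambda(\omega)$, where $C_\lambda(x)=\frac1{p!}\prod_{(i,j)\in\lambda}(x+j-i)$. For the hook $(p-a,1^a)$ we have $C_\lambda(x)=\binom{x+p-1-a}{p}$.
\item On a $p$-cycle, $\chi_a$ equals $(-1)^a$, and the other irreducible characters vanish.
\item If $W$ is a class function, then $\chi^\lambda(1)\sum_\pi W(\pi)\chi^\lambda(\pi\omega)=\chi^\lambda(\omega)\sum_\pi W(\pi)\chi^\lambda(\pi)$.
\end{enumerate}
\end{fact}

For a uniformly random $p$-cycle $\sigma$, parts (2)--(4) give the formula of Zagier \cite{Zagier} and Stanley \cite{Stanley},
\begin{equation}\label{eq:zagier}
\E\left[x^{c(\sigma\omega)}\right]=\sum_{a=0}^{p-1}(-1)^a\chi_a(\omega)\binom{x+p-1-a}{p}.
\end{equation}

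\begin{defn}\label{def:transfer}
Let $s\ge1$, $d\ge0$ and $p=s+d$. For a polynomial $D(\zeta)=\sum_{j=0}^d\delta_j\zeta^j$, put
\[
f_D(y)=\binom{y+s-1}{s}^{-1}\sum_{j=0}^d\delta_j\binom{y+p-1-j}{p}.
\]
The \emph{transfer operator} $\T_x^{s,d}$ is the linear map given by
\[
\left(\T_x^{s,d}D\right)(\zeta)=(1-\zeta)\sum_{a=0}^{s-1}f_D(x-a)\,\zeta^a.
\]
\end{defn}

Note that each binomial coefficient in the sum defining $f_D$ is divisible by $y(y+1)\cdots(y+s-1)$. So $f_D$ is a polynomial.

\begin{lem}\label{lem:vertex}
Let $|X|=s\ge1$, $|Y|=d$ and $\tau\in\Sym_Y$. Let $\sigma$ be a uniformly random cyclic permutation of $X\sqcup Y$, and put $\pi=\sigma\tau$ and $f=f_{D_\tau}$. For $\rho\in\Sym_X$, define $W(\rho)=\E[x^{c_Y(\pi)}\mathbf 1_{\pi_X=\rho}]$. Then
\begin{equation}\label{eq:W}
W(\rho)=\frac1{s!}\sum_{a=0}^{s-1}(-1)^a\chi_a(\rho)f(x-a),
\end{equation}
and
\begin{equation}\label{eq:transfer}
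\E\left[x^{c_Y(\pi)}D_{\pi_X}\right]=\T_x^{s,d}D_\tau.
\end{equation}
\end{lem}

\begin{proof}
We expand $\E[x^{c(\sigma\tau\rho)}]$, as a function of $\rho\in\Sym_X$, in two ways. Since $\tau$ and $\rho$ act on disjoint sets, $D_{\tau\rho}=D_\tau D_\rho$. Equation \eqref{eq:zagier} and Fact \ref{fact:char}(1) then give
\[
\E\left[x^{c(\sigma\tau\rho)}\right]=\sum_{a=0}^{s-1}(-1)^a\chi_a(\rho)\binom{x+s-1-a}{s}f(x-a).
\]
Conjugation by $\Sym_X$ fixes $\tau$ and the law of $\sigma$, so $W$ is a class function. By \eqref{eq:split} and Fact \ref{fact:char}(2) and (4),
\[
\E\left[x^{c(\sigma\tau\rho)}\right]=\sum_{\lambda\vdash s}C_\lambda(x)\chi^\lambda(\rho)\sum_{\eta\in\Sym_X}W(\eta)\chi^\lambda(\eta).
\]
Compare the coefficients of $\chi^\lambda(\rho)$, which are polynomials in $x$. The inner sum must be $(-1)^af(x-a)$ when $\lambda=(s-a,1^a)$, and zero when $\lambda$ is not a hook. Orthogonality of characters gives \eqref{eq:W}, and Fact \ref{fact:char}(1) gives \eqref{eq:transfer}.
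\end{proof}

For example, let $s=2$, and let $\tau$ pair the darts of $q$ loops, so that $D_\tau=(1-\zeta^2)^q$. We obtain
\begin{equation}\label{eq:example}
\begin{array}{c|ccc}
 & f(y) & W(\text{transposition}) & W(\text{identity})\\ \hline
q=1 & (2y+1)/3 & 2x/3 & 1/3\\
q=2 & (y^2+y+1)/3 & (x^2+1)/3 & x/3
\end{array}
\end{equation}

\section{Zeros and the Transfer Operator}

Call a complex polynomial \emph{stable} if it has no zero in the open unit disc. In particular, a stable polynomial is not identically zero. We show that the transfer operator preserves stability when $\Re x>0$. The first step is the argument of Rodriguez-Villegas \cite{RV} and Stanley \cite{Stanley}, applied to zeros that need not lie on the unit circle.

\begin{lem}\label{lem:halfplane}
If $D$ is stable and has degree at most $d$, then $f_D(y)\ne0$ whenever $\Re y>-(s-1)/2$.
\end{lem}

\begin{proof}
Write $D(\zeta)=D(0)\prod_{j=1}^d(1-w_j\zeta)$ with $|w_j|\le1$, allowing $w_j=0$. Let $y^{(r)}=y(y+1)\cdots(y+r-1)$, and let $S$ be the shift $(SF)(y)=F(y-1)$. Then $y^{(s)}f_D(y)$ is a non-zero constant times $\prod_j(1-w_jS)\,y^{(p)}$.

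Suppose that $r\ge2$, that $|w|\le1$, and that the polynomial $h$ has no zero with $\Re y>-(r-1)/2$. We have
\[
(1-wS)\left(y^{(r)}h(y)\right)=y^{(r-1)}\left[(y+r-1)h(y)-w(y-1)h(y-1)\right].
\]
Let $\Re y>-(r-2)/2$. Then $|y+r-1|>|y-1|$. Each zero $u$ of $h$ satisfies $\Re(y-u)>1/2$, so $|y-u|>|y-1-u|$. Hence $|h(y)|\ge|h(y-1)|$ and $h(y)\ne0$, and the bracket does not vanish. The bracket thus satisfies the hypothesis on $h$, with $r-1$ in place of $r$. Starting from $r=p$ and $h=1$, we reach the claim after $d$ steps.
\end{proof}

\begin{prop}\label{prop:preserve}
If $\Re x>0$ and $D$ is stable of degree at most $d$, then $\T_x^{s,d}D$ is stable of degree at most $s$.
\end{prop}

\begin{proof}
Let $\vartheta=\zeta\,\frac{d}{d\zeta}$. Since $\vartheta\zeta^a=a\zeta^a$,
\[
\T_x^{s,d}D=(1-\zeta)\,f_D(x-\vartheta)\left(1+\zeta+\cdots+\zeta^{s-1}\right).
\]
By Lemma \ref{lem:halfplane}, $f_D(x-\vartheta)$ is a non-zero constant times a product of operators $\lambda-\vartheta$ with $\Re\lambda>(s-1)/2$. Both $1-\zeta$ and $1+\cdots+\zeta^{s-1}$ are stable. It therefore suffices to show that each such operator preserves the stable polynomials of degree at most $s-1$.

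This is an instance of Laguerre's theorem on polar derivatives. Let $h$ be such a polynomial, and let $|\zeta|<1$. Each zero $w$ of $h$ satisfies $|w|>|\zeta|$, so $\Re\frac{\zeta}{\zeta-w}<\frac12$. Summing over the zeros gives
\[
\Re\frac{\zeta h'(\zeta)}{h(\zeta)}\le\frac{s-1}2<\Re\lambda.
\]
Thus $\lambda h-\vartheta h$ does not vanish at $\zeta$, and its degree is again at most $s-1$.
\end{proof}

\section{Decomposition of Tree-like Maps}

Let $H$ be tree-like, with its support graph rooted at $1$. For $i\ne1$, let $X_i$ be the set of darts at $i$ whose edges lead to the parent of $i$. To treat the root in the same way, add an extra dart $*$ at vertex $1$, fixed by $\mu$, and put $X_1=\{*\}$. Inserting $*$ at a uniformly random position of $\sigma_1$ keeps $\sigma_1$ uniform. Its only effect on $\sigma\mu$ is to insert $*$ into one face with top $1$. For every $i$, let $Y_i$ be the set of remaining darts at $i$.

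\begin{thm}\label{thm:recursion}
Define polynomials $M_i(\zeta)$, from the leaves to the root, by
\begin{equation}\label{eq:recursion}
M_i=\T_{x_i}^{|X_i|,|Y_i|}\Biggl[(1-\zeta^2)^{q_i}\prod_{k\text{ child of }i}M_k\Biggr].
\end{equation}
Then $\Phi(x_1,\dots,x_n)=x_1M_1(0)$.
\end{thm}

Note that $\deg M_k\le|X_k|$, so the polynomial in brackets has degree at most $|Y_i|$, as Definition \ref{def:transfer} requires.

\begin{proof}
Let $V_i$ consist of $i$ and its descendants, and let $\D_i$ be the set of darts at these vertices. Let $\mu_i$ be the involution of $\D_i$ that fixes $X_i$ and agrees with $\mu$ elsewhere. Put $\varphi_i=\sigma\mu_i\in\Sym_{\D_i}$, and let $\rho_i$ be the permutation that $\varphi_i$ induces on $X_i$.

We first find the permutation that $\varphi_i$ induces on $X_i\sqcup Y_i$. A dart $y\in X_i$ goes to $\sigma_i(y)$, and a dart $y$ of a loop goes to $\sigma_i\mu(y)$. Suppose that $y$ leads to a child $k$. Then $\mu(y)\in X_k$ and $\varphi_i(y)=\varphi_k(\mu(y))$. From there the orbit follows $\varphi_k$ until it reaches the dart $\rho_k\mu(y)$ of $X_k$, and its next dart is $\sigma_i\mu\rho_k\mu(y)$. The induced permutation is therefore $\sigma_i\tau_i$, where $\tau_i\in\Sym_{Y_i}$ acts as $\mu$ on the darts of loops and as $\mu\rho_k\mu$ on the darts leading to $k$. In particular,
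\[
\rho_i=(\sigma_i\tau_i)_{X_i},\qquad D_{\tau_i}=(1-\zeta^2)^{q_i}\prod_{k\text{ child of }i}D_{\rho_k}.
\]

Put $L_i'=c_{Y_i}(\sigma_i\tau_i)$. This is the number of cycles of $\varphi_i$ that visit $i$ and avoid $X_i$. For $i\ne1$, the cycles of $\varphi_i$ that avoid $X_i$ are exactly the faces contained in $\D_i$, so $L_i'=L_i$. At the root, only the face containing $*$ is omitted, so $L_1'=L_1-1$.

We claim that
\[
M_i=\E\Biggl[D_{\rho_i}\prod_{j\in V_i}x_j^{L_j'}\Biggr].
\]
Condition on the rotations at the descendants of $i$. This fixes $\tau_i$ and every $L_j'$ with $j\in V_i\setminus\{i\}$, so \eqref{eq:transfer} evaluates the expectation over $\sigma_i$. The transfer operator is linear, and the rotations in the subtrees of different children are independent. The claim follows by induction. Finally, $D_{\rho_1}=1-\zeta$, which gives $x_1M_1(0)=\Phi$.
\end{proof}

For example, take the path $1,2,3$ with both edges doubled. Then $M_3=1-\zeta^2$ and $M_2=\frac23x_2(1-\zeta^2)+\frac13(1-\zeta)^2$, which gives $\Phi=\frac23x_1^2x_2+\frac13x_1$.

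\begin{proof}[Proof of Theorem \ref{thm:stable} and Theorem \ref{thm:main}(1)]
Suppose that $\Re x_i>0$ for all $i$. The polynomial $1-\zeta^2$ is stable, and so is any product of stable polynomials. By Proposition \ref{prop:preserve} and induction, every $M_i$ in \eqref{eq:recursion} is stable. Hence $\Phi=x_1M_1(0)\ne0$.

Now set every $x_i$ equal to $x$. By \eqref{eq:euler}, $P_H(x^{-2})\ne0$ for $\Re x>0$. The map $x\mapsto x^{-2}$ sends this half-plane onto $\mathbb C\setminus(-\infty,0]$, so all zeros of $P_H$ are real.
\end{proof}

\section{Support Graphs with a Cycle}

In this section, $G$ is a connected simple graph on $[n]$ that contains a cycle. It has $m_0$ edges, pairing $\mu_0$ and girth $\ell\ge3$. We now write $X_i$ for the set of all darts of $G$ at $i$. Let $H_q$ be $G$ with $q$ loops added at each vertex, and let $\Phi_q(x)=\E[x^{c(\sigma\mu)}]$ for this graph. By \eqref{eq:split},
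\begin{equation}\label{eq:glue}
\Phi_q(x)=\sum_{\rho}x^{c(\rho\mu_0)}\prod_{i=1}^nW_i(\rho_i).
\end{equation}
Here $\rho=\rho_1\cdots\rho_n$ runs over $\prod_i\Sym_{X_i}$, and $W_i$ is given by \eqref{eq:W} with $s=|X_i|$ and $D_\tau=(1-\zeta^2)^q$.

For example, if $G$ is a triangle and $q=2$, then \eqref{eq:example} gives
\[
27\,\Phi_2(x)=(2x^2+1)^3+(x^2-1)(x^2+1)^3.
\]
The genus polynomial is thus a multiple of $1+10z+12z^2+4z^3$, whose discriminant is $-304$.

For general $G$, we show that a vertex with many loops behaves like a combination of a symmetrizer and an antisymmetrizer. For a permutation $\eta$ of $s$ points and a sign $\epsilon=\pm1$, put $|\eta|=s-c(\eta)$ and
\[
w_\epsilon(\eta)=\epsilon^{|\eta|}\prod_{j=1}^{s-1}\left(1+\frac{\epsilon j}{x}\right)^{-1}.
\]
For $\boldsymbol\epsilon\in\{\pm1\}^n$, define
\[
Z_{\boldsymbol\epsilon}(x)=\sum_\rho x^{c(\rho\mu_0)-m_0}\prod_iw_{\epsilon_i}(\rho_i),\qquad
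Q(x,u)=\sum_{\boldsymbol\epsilon}Z_{\boldsymbol\epsilon}(x)\,u^{\#\{i:\,\epsilon_i=-1\}}.
\]

\begin{lem}\label{lem:loops}
Fix a purely imaginary $x_0\ne0$, and put $x=x_0+\xi/\log(2q)$. Uniformly for bounded $\xi\in\mathbb C$, as $q\to\infty$,
\[
x^{m_0-n}\left((2q)^{1-x}\Gamma(1+x)\right)^n\Phi_q(x)=Q(x,u_q(x))+O(1/q),
\]
where $u_q(x)=(-1)^q(2q)^{-2x}\,\Gamma(1+x)/\Gamma(1-x)$.
\end{lem}

\begin{proof}
Consider a vertex $i$, and let $s=|X_i|$ and $f=f_{(1-\zeta^2)^q}$. For an integer $k\ge0$, Definition \ref{def:transfer} gives
\[
f(k+1)=\binom{k+s}{s}^{-1}[\zeta^k]\frac{(1+\zeta)^q}{(1-\zeta)^{q+s+1}}
=\sum_j2^j\binom qj\binom kj\binom{j+s}{s}^{-1}.
\]
The second equality comes from writing $1+\zeta=(1-\zeta)+2\zeta$. The last sum is symmetric in $k$ and $q$. Hence
\[
\binom{q+s}{s}f(y)=[t^q]\frac{(1+t)^{y-1}}{(1-t)^{y+s}}
\]
for all positive integers $y$, and so for all $y\in\mathbb C$. By singularity analysis at $t=\pm1$ \cite[Chapter VI]{FS}, this coefficient equals
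\[
\frac{2^{y-1}q^{y+s-1}}{\Gamma(y+s)}+(-1)^q\frac{2^{-y-s}q^{-y}}{\Gamma(1-y)}+O\left(q^{\Re y+s-2}+q^{-\Re y-1}\right),
\]
uniformly for $y$ in compact sets.

Substitute $y=x-a$ with $0\le a\le s-1$, and note that $q^{x}$ and $q^{-x}$ are bounded. Everything is $O(q^{s-2})$, except for the first term when $a=0$ and the second term when $a=s-1$. Since $\chi_0=1$ and $\chi_{s-1}=\sgn$, equation \eqref{eq:W} becomes
\[
2q\,W_i(\eta)=\frac{(2q)^x}{\Gamma(s+x)}+(-1)^{q+s-1}\sgn(\eta)\frac{(2q)^{-x}}{\Gamma(s-x)}+O(1/q).
\]
Multiplying by $x^{s-1}(2q)^{-x}\Gamma(1+x)$ turns the right side into $w_{1}(\eta)+u_q(x)w_{-1}(\eta)+O(1/q)$. The lemma follows from \eqref{eq:glue}, as $\sum_i(|X_i|-1)=2m_0-n$.
\end{proof}

Next, we show that the shortest cycles of $G$ give the first correction to $Z_{\boldsymbol\epsilon}$ at infinity.

\begin{lem}\label{lem:girth}
As $x\to\infty$,
\[
Z_{\boldsymbol\epsilon}(x)=1+x^{2-\ell}\sum_C\prod_{i\in C}\epsilon_i+O\left(|x|^{1-\ell}\right),
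\]
where $C$ runs over the cycles of $G$ of length $\ell$.
\end{lem}

\begin{proof}
Write $\epsilon(\rho)=\prod_i\epsilon_i^{|\rho_i|}$. The identity $\sum_{\eta\in\Sym_s}t^{|\eta|}=\prod_{j=1}^{s-1}(1+jt)$ gives
\[
Z_{\boldsymbol\epsilon}(x)-1=\frac{\sum_\rho\epsilon(\rho)\left(x^{c(\rho\mu_0)-m_0}-x^{-|\rho|}\right)}{\sum_\rho\epsilon(\rho)x^{-|\rho|}},
\]
and the denominator is $1+O(1/x)$.

Let $G_\rho$ be the embedded graph, possibly disconnected, whose vertices are the cycles of $\rho$ and whose pairing is $\mu_0$. It has $2m_0-|\rho|$ vertices, $m_0$ edges and $c(\rho\mu_0)$ faces. Since it is obtained by splitting vertices of $G$, it has no cycle shorter than $\ell$. If $G_\rho$ is a forest, then $c(\rho\mu_0)=m_0-|\rho|$, and $\rho$ contributes nothing to the numerator. Otherwise $c(\rho\mu_0)>m_0-|\rho|$, and the leading term contributed by $\rho$ is $\epsilon(\rho)x^{-k}$, where
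\[
k=m_0-c(\rho\mu_0)=\sum_{\text{faces }F}\left(\tfrac12|F|-1\right).
\]

We evaluate this sum one component at a time. A component with $e$ edges and one face contributes $e-1$, which is at least $\ell-1$ if the component contains a cycle. In a component with several faces, the edges traversed exactly once by a given face form a non-empty subgraph with even degrees. Every face of such a component therefore has length at least $\ell$. The component contributes at least $\ell-2$, and equality forces it to have $\ell$ edges and so to be a cycle.

Hence $k\ge\ell-2$, with equality exactly when $G_\rho$ consists of one cycle of length $\ell$ and isolated edges. Such permutations $\rho$ correspond to the cycles $C$ of length $\ell$ in $G$: at each vertex of $C$, the two darts of $C$ are transposed. For these, $\epsilon(\rho)=\prod_{i\in C}\epsilon_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
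Put
\[
R(x,r)=\sum_{\boldsymbol\epsilon}Z_{\boldsymbol\epsilon}(x)\prod_i\frac{1+\epsilon_ir}2,
\qquad\text{so that}\qquad
Q(x,u)=(1+u)^nR\left(x,\frac{1-u}{1+u}\right).
\]
Let $\nu\ge1$ be the number of cycles of length $\ell$. By Lemma \ref{lem:girth}, coefficientwise in $r$,
\begin{equation}\label{eq:R}
R(x,r)=1+\nu x^{2-\ell}r^\ell+O\left(|x|^{1-\ell}\right).
\end{equation}

We claim that $R(x,\cdot)$ has a zero off the imaginary axis when $|x|$ is large. Otherwise, $R(x,r)/R(x,0)=\prod_j(1+\mathrm i\lambda_jr)$ with at most $n$ real numbers $\lambda_j$. Since $\ell\ge3$, the coefficients of $r$ and $r^2$ in \eqref{eq:R} give $\sum_j\lambda_j^2=O(|x|^{1-\ell})$. The coefficient of $r^\ell$ is then $O(|x|^{(1-\ell)\ell/2})$, which contradicts \eqref{eq:R}.

Fix a large purely imaginary $x_0$, and let $r_0$ be such a zero. By \eqref{eq:R}, $r_0\ne\pm1$. So $Q(x_0,\cdot)$ is a non-zero polynomial that vanishes at $u_0=(1-r_0)/(1+r_0)$, where $u_0\ne0$ and $|u_0|\ne1$.

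Suppose that $P_{H_q}$ has only real zeros for infinitely many $q$. Since $|u_q(x_0)|=1$, we may pass to a subsequence on which $u_q(x_0)\to\kappa$, with $|\kappa|=1$. The left side of Lemma \ref{lem:loops} then converges, locally uniformly in $\xi$, to $Q(x_0,\kappa e^{-2\xi})$. This entire function is not identically zero, and it has a zero with $\Re\xi\ne0$. By Hurwitz's theorem, for large $q$ in the subsequence, $\Phi_q$ has a zero $x$ close to $x_0$ with $\Re x\ne0$. Then $x^{-2}$ is a non-real zero of $P_{H_q}$, a contradiction.
\end{proof}

\section{Genus Distributions that are not Log-concave}

We prove the three parts of Theorem \ref{thm:notlc} in turn. The first two adapt an idea of Mohar \cite{Mohar}: if three strips join the same two pieces, then one handle frees one strip, while two handles free all three. The strips in the first part are the necklaces of Gross, Klein and Rieper \cite{GKR}.

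\begin{proof}[Proof of Theorem \ref{thm:notlc}(1)]
To \emph{$k$-decorate} an edge is to subdivide it $k$ times and add a loop at each new vertex. By \eqref{eq:example}, a new vertex acts with probability $2/3$ as a subdivision point carrying one extra face, and otherwise it cuts the edge. So with probability $(2/3)^k$ the edge survives, and there are $k$ extra faces. If it is cut $j\ge1$ times, then it acts as a deleted edge, and there are $(k-j)+(j-1)=k-1$ extra faces. Here an isolated vertex counts as having one face.

The graph $G$ contains a subgraph $\Theta$ made of three internally disjoint paths with the same two ends. We $8$-decorate one edge of each path, and $K$-decorate every edge outside $\Theta$. With probability tending to $1$ as $K\to\infty$, all edges outside $\Theta$ are cut. The number of faces is then a constant plus $b+L$, where $b$ paths survive and the remains of $\Theta$ have $L$ faces. We have $b+L=2$ if $b\le1$, and $b+L=4$ if $b=2$. If $b=3$, then $b+L$ is $4$ or $6$ with equal probability.

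Put $t=(2/3)^8<0.04$. The probabilities of three consecutive genera tend to
\[
\tfrac12t^3,\qquad 3t^2-\tfrac52t^3,\qquad 1-3t^2+2t^3.
\]
The square of the middle term is less than $9t^4<0.36\,t^3$, and the product of the other two exceeds $0.49\,t^3$. So log-concavity fails for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notlc}(2)]
Take the vertex set $\mathbb Z_6\times\{0,\dots,N+1\}$. Join $(i,j)$ to $(i,j+1)$, forming six \emph{rails}, and add a hexagon through the vertices of each of the levels $0$ and $N+1$, in cyclic order. For $k=0,1,2$ and $1\le j\le N$, add a \emph{rung} from $(2k,j)$ to $(2k+1,j)$. This creates three ladders. The graph is simple, planar and cubic. It arises from the hexagonal prism by repeatedly subdividing two edges and joining the new vertices, so it is 3-connected.

A rotation system is specified by the set of vertices at which the planar rotation is reversed. Call a rung \emph{inner} if neither end is reversed, \emph{outer} if both are, and \emph{mixed} otherwise.

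We first bound $a_1$. Suppose that a ladder has $k\ge1$ mixed rungs whose reversed ends lie on the same rail. Keep only these rungs and their two rails, and contract the rails. This gives a dipole whose face permutation has as many cycles as the square of a $k$-cycle, so its genus is at least $(k-2)/2$. In genus $1$, each ladder therefore has at most $8$ mixed rungs.

Suppose that a ladder has an inner rung and an outer rung, and consider the cycle formed by these two rungs and the rails between them. The rails leave this cycle upwards on one of its sides and downwards on the other. If two ladders contain such cycles, then the two sides of each cycle are joined through the hexagons and the third ladder, avoiding both cycles. The union of the two disjoint cycles is then non-separating, and the genus is at least $2$. So in genus $1$ at most one ladder has both inner and outer rungs, and $a_1=O(N^{24}2^N)$.

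Now consider the $(2^N-2)^3$ rotation systems in which no hexagon vertex is reversed, no rung is mixed, and every ladder has both inner and outer rungs. Successive outer rungs of a ladder bound a face, together with the rails between them. We may therefore delete all but one outer rung from each ladder without changing the genus. Deleting the last three leaves a plane graph, with three faces between the ladders. Each of the three rungs joins a different pair of these faces. On reinsertion, the first two merge faces and the third splits a face, so the genus is $2$.

Hence $a_2\ge(2^N-2)^3$. As $a_0\ge1$, the ratio $a_0a_2/a_1^2$ grows exponentially in $N$.
\end{proof}

A triangulation has no long faces, so the last part needs a different mechanism. We use \emph{trades}, which replace a set of triangles by another set on the same edges; these are familiar in the study of triangular embeddings \cite{BGGKS}. We arrange $N$ trades so that any non-empty set of them pinches the surface at the same $25$ vertices, and nowhere else.

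Let $T$ be the directed graph on $\mathbb Z_{10}^2$ with arcs $v\to v+e_i$, where $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(-1,-1)$. It has $200$ triangles, all of them directed. A triangle is \emph{black} if its steps occur in the cyclic order $e_1,e_2,e_3$, and \emph{white} otherwise. Each arc lies in one triangle of each colour. The $25$ vertices with both coordinates even are called \emph{hubs}. They are pairwise non-adjacent, and the other vertices induce a connected subgraph.

Let $T_N$ be the union of $N$ copies of $T$, with corresponding hubs identified. Its underlying graph is simple, and each of its triangles lies in one copy. For $S\subseteq[N]$, let $\beta_S$ be the permutation of the arcs whose cycles are the white triangles of the copies in $S$ and the black triangles of the other copies.

At a vertex $v$, write $i_j$ for the arc of copy $j$ that enters $v$ with step $e_i$, and put $\tau_j=(1_j\ 2_j\ 3_j)$. On the arcs entering $v$, we have $\beta_S=\beta_\emptyset\tau_S$, where $\tau_S$ is the product of the $\tau_j$ over the copies $j\in S$ that contain $v$. Define a cyclic permutation of these arcs by
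\[
\rho_v=\begin{cases}
\tau_j & \text{if $v$ is a non-hub vertex of copy $j$},\\
(2_1\cdots2_N\ \ 1_1\cdots1_N\ \ 3_N\cdots3_1) & \text{if $v$ is a hub}.
\end{cases}
\]
Let $\alpha$ be the permutation of all arcs that equals $\beta_\emptyset\rho_v^{-1}$ on the arcs entering $v$. Its cycles are closed directed trails.

Take a polygon for each cycle of $\beta_S$, oriented along its arcs, and a polygon for each cycle of $\alpha$, oriented against its arcs. Gluing along equal arcs gives a closed oriented surface $\Sigma_S$. The vertices of $\Sigma_S$ that come from $v$ correspond to the cycles of $\alpha^{-1}\beta_S=\rho_v\tau_S$ on the arcs entering $v$.

\begin{lem}\label{lem:hub}
The permutation $\rho_v\tau_S$ has three cycles if $v$ is a hub and $S\ne\emptyset$. In all other cases it has one cycle.
\end{lem}

\begin{proof}
At a non-hub vertex the permutation is $\tau_j$ or $\tau_j^2$, and for $S=\emptyset$ it is $\rho_v$. Let $v$ be a hub and $S\ne\emptyset$. Every cycle of $\rho_v\tau_S$ contains an arc of a copy in $S$. Erasing the other arcs therefore reduces us to the case $S=[N]$. Then $2_1$ and $3_N$ are fixed, while
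\[
1_j\mapsto2_{j+1}\mapsto3_j\mapsto1_{j+1}\quad(j<N),\qquad 1_N\mapsto1_1
\]
is a single cycle through the remaining arcs.
\end{proof}

We now triangulate the polygons of $\alpha$. In a polygon with corners $v_1,\dots,v_k$, add a vertex $t_i$ adjacent to $v_i$ and $v_{i+1}$, a vertex $u_i$ adjacent to $t_{i-1}$, $v_i$ and $t_i$, and a central vertex adjacent to all the $t_i$ and $u_i$. Call the resulting triangles \emph{grey}, and let $J_N$ be the underlying graph of $T_N$ together with all the new vertices and edges.

The graph $J_N$ is simple, with $O(N)$ vertices and edges. The neighbours of each new vertex induce a cycle. So every triangle of $J_N$ is black, white or grey, and every new edge lies in exactly two triangles. By Lemma \ref{lem:hub}, $J_N$ triangulates $\Sigma_\emptyset$, and the faces are the black and grey triangles. Let $g$ be the genus of $\Sigma_\emptyset$, which is the minimum genus of $J_N$.

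\begin{lem}\label{lem:many}
For the graph $J_N$, we have $a_g+a_{g+1}+\cdots+a_{g+25}\ge2^N$.
\end{lem}

\begin{proof}
With the grey triangles drawn, all the surfaces $\Sigma_S$ have the same number of faces. If $S\ne\emptyset$, the rotations of $\Sigma_S$ form three cycles at each hub, and one cycle at every other vertex. Multiplying by two transpositions at each hub gives a rotation system of $J_N$. This loses at most $50$ faces, so the genus is at most $g+25$. The set $S$ can be read from the rotations at the non-hub vertices.
\end{proof}

\begin{lem}\label{lem:few}
There is an absolute constant $K$ such that $a_g+a_{g+1}=O(N^K)$ for the graph $J_N$.
\end{lem}

\begin{proof}
Consider an embedding of genus at most $g+1$. Every face has length at least $3$, and Euler's formula gives $\sum_F(|F|-3)\le6$. Call a face \emph{long} if its length exceeds $3$. The long faces have total length at most $24$. Call a vertex \emph{regular} if it lies on no long face. As there are $25$ hubs, some hub $h$ is regular.

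Let $v$ be a regular vertex of $T_N$. Its rotation traces a Hamiltonian cycle of the graph induced on its neighbours in $J_N$. That graph consists of one hexagon for each copy containing $v$, and one path for each corner at $v$ of a polygon of $\alpha$. The inner vertices of these paths have degree $2$, and each hexagon vertex is an end of exactly one path. The Hamiltonian cycle therefore uses all the paths, and a perfect matching of each hexagon.

In other words, in each copy containing $v$, the faces at $v$ are either the three black triangles or the three white ones. If $S$ is the set of copies in which they are white, then the paths and matchings form as many cycles as $\rho_v\tau_S$ has. By Lemma \ref{lem:hub}, the hub $h$ uses black in every copy.

In all but at most $24$ copies, every non-hub vertex is regular. Adjacent regular vertices of a copy use the same colour in it, since they share a black triangle. By connectivity, starting from $h$, every black triangle of such a copy is a face. So at most $2400$ black triangles are not faces.

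No triangle bounds two faces, because all degrees exceed $2$. If a grey triangle is not a face, then its new edges must therefore lie on long faces. This happens for at most $48$ grey triangles. Thus all but at most $K=2448$ faces of $\Sigma_\emptyset$ are faces of our embedding.

There are $O(N^K)$ ways to choose the missing faces. Fix a choice. At a vertex on $k\ge1$ missing faces, the retained faces group the darts into $k$ consecutive blocks. This leaves at most $2^kk!$ cyclic orders. At the other vertices, the cyclic order is fixed up to reversal. Up to reversal, there are thus $O(1)$ choices for all the cyclic orders together.

Finally, the direction of rotation at one vertex of a retained face determines it at the other two. The edges of the retained faces form a spanning subgraph with at most $3K+1$ components, so there are at most $2^{3K+1}$ choices of directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notlc}(3)]
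By Duke's theorem \cite{Duke}, the indices $r$ with $a_r>0$ form an interval. For $J_N$, let $\Lambda$ be the maximum of $1$ and of the ratios $a_{r-1}a_{r+1}/a_r^2$ over this interval. Successive quotients $a_{r+1}/a_r$ grow by a factor of at most $\Lambda$, and $a_g\ge1$. Therefore
\[
a_{g+r}\le\Lambda^{r(r-1)/2}\,a_{g+1}^{\,r}\qquad(r\ge1).
\]
Lemmas \ref{lem:many} and \ref{lem:few} now give $2^N=O\left(\Lambda^{300}N^{25K}\right)$. So $\Lambda$ grows exponentially in $N$, and the genus distribution of $J_N$ is not log-concave for large $N$.
\end{proof}

The genus of the triangulation $J_N$ grows with $N$, so Mohar's conjecture is not settled here for planar triangulations. Theorems \ref{thm:main} and \ref{thm:notlc}(1) also leave open whether log-concavity holds when the support graph has cycles, but no two of them share an edge.

\end{document}
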